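\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofof}[1]{\noindent\emph{#1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Exact energy contributions and range of the magnetization jump in the $T=0$ random-field Ising model on locally tree-like lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the magnetization, the exchange energy and the random-field energy of the driven zero-temperature random-field Ising model on all $z$-regular graphs that converge locally to the Bethe lattice. At weak disorder the Bethe solution is three-valued for $H_1<H<H_2$, and on random graphs the system jumps at $H_2$. We prove that the fields at which the jump can occur form exactly the interval $[J,H_2]$, where $J$ is the exchange constant. Outside this interval the Bethe expressions hold on every such graph. Every field in it is realized by planar arrays with a fraction $\alpha$ of long-range bonds, for which we obtain an explicit stability criterion and all the energy terms. We also find the exact range of the dissipated energy. Random graphs maximize it, and for $z\ge4$ the ratio of maximum to minimum tends to $z-2$ at weak disorder.
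\end{abstract}

\maketitle

\section{Introduction}

When thermal fluctuations are negligible, a slowly driven disordered magnet stays in a local energy minimum until that minimum disappears. The resulting hysteresis does not depend on the driving rate, and energy is lost in avalanches. The random-field Ising model (RFIM) at $T=0$ with single-spin-flip dynamics \cite{Sethna} is the standard microscopic description of this behaviour.

Dhar, Shukla and Sethna obtained its magnetization on the Bethe lattice from a self-consistent equation for one probability \cite{DSS}. Illa, Ort\'{\i}n and Vives then calculated the exchange energy, the random-field energy and the dissipation \cite{IOV}. At weak disorder the equation has three roots in a window $H_1<H<H_2$, so these formulas do not locate the jump. The authors of Ref.~\cite{IOV} found it at $H_2$ in simulations on random graphs, noticed that this was the most dissipative of three trial trajectories, and asked for a stability criterion.

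Later work gave a closed form for the internal energy \cite{IRSV}, treated two-spin-flip dynamics \cite{IRT}, and related the window to the distribution of metastable states \cite{RTP}. The smallest root is taken as the physical one throughout. For the magnetization on random graphs, this choice is justified by theorems on bootstrap percolation \cite{BP,Amini,Lelarge}. For general graph sequences, Dhara, Pandey and Schulman recently gave a necessary and sufficient condition for the outcome of a cascade to agree with that on the local limit \cite{DPS}.

Here we determine the fields at which the formulas of Ref.~\cite{IOV} hold on \emph{every} locally tree-like regular graph, and we show what can happen at the remaining fields. In the lower half of the window the smallest root is forced. In the upper half no local criterion can select the root, because the jump can be placed at any field by changing only the large-scale geometry. We show this by solving a one-parameter family of lattices, which has the random graph at one end.

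The closest results come from coding theory and hashing. There, spatial coupling moves a dynamical threshold to an equal-area point \cite{KRU,HMU,YJNP}. In particular, Walzer showed that coupled random hypergraphs can be peeled up to their orientability threshold \cite{Walzer}. Our edge-counting bound is the analogue of his orientability bound, and our droplet functional is the coupled potential of Ref.~\cite{YJNP}. In those works a boundary starts the front. Here the front must be started by a rare fluctuation of the fields, as proposed for the finite-dimensional RFIM in Refs.~\cite{MS,NBT}, and we obtain all the thresholds between the equal-area point and the spinodal.

Section~\ref{model} defines the model. Section~\ref{general} treats arbitrary locally tree-like graphs, and Sec.~\ref{short} solves the lattices with long-range bonds. Closed forms for $z=4$ are given in Sec.~\ref{four}, and the dissipation is analyzed in Sec.~\ref{diss}.

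\section{Model}
\label{model}

Spins $S_i=\pm1$ occupy the $N$ sites of a $z$-regular graph, $z\ge2$. Parallel bonds are allowed and counted with multiplicity. We call a sequence of such graphs a \emph{Bethe sequence} if, for every $r$, the fraction of sites whose neighbourhood of radius $r$ is a tree tends to $1$. The Hamiltonian is ${\cal H}=U_e+U_d-HM$, where
\begin{equation}
U_e=-J\sum_{\langle ij\rangle}S_iS_j,\qquad U_d=-\sum_ih_iS_i,\qquad M=\sum_iS_i ,
\end{equation}
and $J>0$. The $h_i$ are independent, with a density $f$ that is even, strictly positive, nonincreasing on $[0,\infty)$ and has a finite first moment. The main example is the Gaussian of standard deviation $\sigma$.

The field is raised adiabatically from $-\infty$, and each spin aligns with its local field. Define
\begin{equation}
\xi_i=\frac{zJ-H-h_i}{2J},\qquad \theta_i=\lceil\xi_i\rceil\ \text{truncated to }\{0,\dots,z+1\}.
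\end{equation}
Spin $i$ turns up once $\theta_i$ of its neighbours are up. The set $C$ of up spins at field $H$ is obtained by applying this rule repeatedly, starting from the empty set. It is independent of the order of the flips and grows with $H$. We want the limit in probability of
\[
X_N(H)=(M,U_e,U_d)/N .
\]

\section{General solution for coordination number $z$}
\label{general}

Let $B_k(p)$ be a binomial variable with $k$ trials and success probability $p$, independent of $\theta$. Put $t_k=(z-2k)J-H$ and $\pi_k=\Pr(\theta\le k)=\int_{t_k}^\infty f$ for $0\le k\le z$. Define
\begin{equation}
F(p)=\Pr[B_{z-1}(p)\ge\theta],\qquad \rho(p)=\Pr[B_z(p)\ge\theta],\qquad V(p)=\int_0^p[v-F(v)]\,dv .
\end{equation}
We add a subscript $H$ when the field must be shown. The equation of Ref.~\cite{DSS} is $p=F(p)$, and we call its smallest and largest roots $p_-$ and $p_+$. To a root $p$ we associate $X(p)=(m,u_e,u_d)$, with
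\begin{equation}
\begin{aligned}
m&=2\rho(p)-1,\qquad u_e=-\frac{zJ}{2}\left[4\rho(p)-3+4(1-p)^2\right],\\
u_d&=-2\sum_{k=0}^z\binom zk p^k(1-p)^{z-k}\int_{t_k}^\infty hf(h)\,dh .
\end{aligned}
\label{X}
\end{equation}
These are the expressions of Refs.~\cite{DSS,IOV} in compact form.

We show below that the window of three roots satisfies $H_1=2J-H_2$, and that it is open exactly when $F_J'(1/2)>1$. Otherwise we have $H_2=J$.

\begin{theorem}
\label{T1}
(a) On every Bethe sequence, $X_N(H)\to X(p_-)$ for $H<J$ and for $H>H_2$. If $H_2=J$, this holds for all $H$.

(b) Suppose $H_2>J$. For every $H_*\in[J,H_2]$ there is a Bethe sequence on which $X_N(H)\to X(p_-)$ for all $H<H_*$ and $X_N(H)\to X(p_+)$ for all $H>H_*$.
\end{theorem}

Part (a) is proved in this section and part (b) in the next.

\subsection{Roots of the self-consistent equation}

\begin{lemma}
\label{roots}
There is $H_2\ge J$ such that, with $H_1=2J-H_2$, the following hold.

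(i) The root is unique for $H\notin[H_1,H_2]$. One has $H_2>J$ if and only if $F_J'(1/2)>1$. Otherwise the root is unique for all $H$.

(ii) For $H_1<H<H_2$ there are exactly three roots $p_-<p_0<p_+$, and $F(p)-p$ takes the signs $+,-,+,-$ in turn. A number $p_s$ independent of $H$ satisfies $p_-<p_s<p_0$. The root $p_-$ is continuous and increasing for $H<H_2$, and so is $p_+$ for $H>H_1$.

(iii) The only global minimizer of $V$ on $[0,1]$ is $p_-$ if $H<J$, and $p_+$ if $H>J$. At $H=J$ both are global minimizers.
\end{lemma}

\proofof{Proof}
Since $f$ is even,
\begin{equation}
F_{2J-H}(p)=1-F_H(1-p).
\label{sym}
\end{equation}
As a function of $H$, $F_H(p)$ increases strictly from $0$ to $1$. Hence each $p\in(0,1)$ is a root at exactly one field $\hat H(p)$. The function $\hat H$ is continuous, tends to $-\infty$ as $p\to0$, and obeys $\hat H(1-p)=2J-\hat H(p)$. Let $H_2$ be its maximum on $(0,1/2]$, attained at $p_s$.

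With $d_k=\pi_{k+1}-\pi_k$,
\begin{equation}
F'(p)-1=\sum_{k=0}^{z-2}\binom{z-2}{k}p^k(1-p)^{z-2-k}\,[(z-1)d_k-1].
\end{equation}
Here $d_k$ is the weight under $f$ of an interval of length $2J$ centred at $(z-2k-1)J-H$, so it is unimodal in $k$. The brackets therefore change sign at most twice, and if they do so twice the order is $-,+,-$. By Descartes' rule in the variable $p/(1-p)$, the set $I=\{F'>1\}$ is an interval, possibly empty. Thus there are at most three roots.

Let $H\le J$. Comparing centres gives $d_{z-2-k}\ge d_k$ for $k<(z-2)/2$, so $F'(1-p)\ge F'(p)$ for $p\le1/2$. If $I$ contains some $p<1/2$, it therefore contains $[p,1-p]$. It follows that on $[0,1/2]$ the function $F(p)-p$, which is positive at $0$, first decreases and then increases, where either piece may be absent.

For $H<J$ this function is negative at $1/2$, so it has exactly one zero in $(0,1/2]$. For $H=J$ it vanishes at $1/2$. It is then negative somewhere in $(0,1/2)$ if $F_J'(1/2)>1$, and positive on $[0,1/2)$ otherwise. Together with Eq.~(\ref{sym}) and the definition of $H_2$, this proves (i).

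In the window, $F(p)-p$ is positive at $0$ and $1-p_s$, and negative at $p_s$ and $1$. This gives the three roots and the signs. For every $H<H_2$, $p_-$ is the only root in $(0,p_s)$, so it is continuous and increasing. The statement about $p_+$ follows by symmetry.

Finally, for $H<J$ and $p<1/2$,
\[
V_H(1-p)-V_H(p)>\int_p^{1-p}[v-F_J(v)]\,dv=0 .
\]
A global minimizer is thus a root in $(0,1/2]$, and so equals $p_-$. Symmetry and continuity give the rest of (iii).
\done

\subsection{Calculation of the energy terms}

The next lemma reduces the three terms to the magnetization.

\begin{lemma}
\label{sand}
On a Bethe sequence, $\rho(p_-)-o(1)\le|C|/N\le\rho(p_+)+o(1)$. If $|C|/N\to\rho(p_\pm)$, then $X_N\to X(p_\pm)$.
\end{lemma}

\proofof{Proof}
Define variables on the directed bonds by
\[
\mu^{r+1}_{i\to j}={\bf 1}\Big[\sum_{l\sim i,\ l\ne j}\mu^r_{l\to i}\ge\theta_i\Big].
\]
Let $C_r^\pm=\{i:\sum_{l\sim i}\mu^r_{l\to i}\ge\theta_i\}$, with $\mu^0\equiv0$ for $C_r^-$ and $\mu^0\equiv1$ for $C_r^+$. In the first case, induction shows that $\mu^r_{i\to j}=1$ implies $i\in C$. In the second, it shows that $\mu^r_{i\to j}=1$ whenever $i$ flips while $j$ is down. Hence $C_r^-\subseteq C\subseteq C_r^+$.

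Membership of $C_r^\pm$ depends on a bounded neighbourhood, so the three terms per site of these configurations converge to their averages on the infinite tree. On the tree, $\mu^r$ converges monotonically to a fixed point $\mu$. The variables $\mu_{l\to i}$ entering a site are independent of each other and of $h_i$, and have mean $p=p_\pm$. This gives $m$ and $u_d$ in Eq.~(\ref{X}).

Two neighbours are both down exactly when $\mu_{i\to j}=\mu_{j\to i}=0$, which has probability $(1-p)^2$. They are therefore antiparallel with probability $2[1-\rho-(1-p)^2]$, which gives $u_e$.

If $|C|/N\to\rho(p_\pm)$, then $C$ differs from $C_r^\pm$ on a fraction of sites that vanishes as $N\to\infty$ and then $r\to\infty$. Such a difference does not affect the limit of $X_N$, since the degree is bounded and $\langle|h|\rangle<\infty$.
\done

This proves Theorem~\ref{T1}(a) wherever the root is unique.

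\subsection{Calculation of the magnetization for $H<J$}

Rare regions can start large avalanches, so in the window a global constraint is needed. For a set $A$ of sites containing $e(A)$ bonds, let
\begin{equation}
\Phi(A)=\sum_{i\in A}\theta_i-e(A).
\end{equation}
Each site $i\in C\setminus A$ has at least $\theta_i$ bonds to sites that flipped before it. These bonds are distinct for different $i$, and they lie inside $A\cup C$ but not inside $A$. Therefore $\Phi(A\cup C)\le\Phi(A)$ for all $A$. In particular, \emph{some minimizer of $\Phi$ contains $C$}.

We evaluate $\min\Phi$ with a theorem of Leconte, Lelarge and Massouli\'e (Theorem 1 in the arXiv version of Ref.~\cite{LLM}). Applied to the site--bond incidence graph, it states the following. Let the sites of a Bethe sequence carry independent, identically distributed, bounded integers $\theta_i\ge0$, and define $F$ from their law. Let $\nu_N$ be the largest number of bonds that can each be assigned to one of their endpoints, with at most $\theta_i$ assigned to site $i$. Then
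\begin{equation}
\frac{\nu_N}{N}\to\min_{p=F(p)}\Big\{\big\langle\min(\theta,B_z(p))\big\rangle+\frac z2(1-p)^2\Big\}.
\end{equation}
The max-flow min-cut theorem gives $\nu_N=zN/2+\min\Phi$. Hence
\begin{equation}
\frac{\min\Phi}{N}\to\min_{0\le p\le1}{\cal V}(p),\qquad {\cal V}(p)=\frac z2p^2-\big\langle(B_z(p)-\theta)_+\big\rangle .
\label{minphi}
\end{equation}
We dropped the restriction to roots because ${\cal V}'(p)=z[p-F(p)]$ is nonpositive at $0$ and nonnegative at $1$. Note that ${\cal V}=zV+\text{const}$. Equation~(\ref{minphi}) also holds when $\theta$ can be negative. Indeed, sites with $\theta_i\le0$ can always be included in a minimizer, so both sides shift by the mean negative part of $\theta$.

Now lower each $\theta_i$ by one, independently with probability $\eta$. This replaces ${\cal V}$ by ${\cal V}-\eta\rho$. Testing the new $\Phi$ on an old minimizer that contains $C$ shows that $\min\Phi$ falls by at least $\eta|C|-o(N)$. If $p_\eta$ minimizes ${\cal V}-\eta\rho$, we obtain
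\begin{equation}
\frac{|C|}{N}\le\frac{\min{\cal V}-\min({\cal V}-\eta\rho)}{\eta}+o(1)\le\rho(p_\eta)+o(1).
\end{equation}
For $H<J$, Lemma~\ref{roots}(iii) gives $p_\eta\to p_-$ as $\eta\to0$. Lemma~\ref{sand} now completes the proof of Theorem~\ref{T1}(a).

\section{Solution on lattices with long-range bonds}
\label{short}

Assume from now on that $H_2>J$. Fix $\alpha\in[0,1]$ and integers $w,n,L$. Let $\Sigma=\{0,\dots,w-1\}^2$, and define weights $\lambda(s)=(1-\alpha)/w^2$ for $s\in\Sigma$ and $\lambda(*)=\alpha$.

The \emph{cells} are the points of the torus $({\mathbb Z}/L{\mathbb Z})^2$. For each cell $x$ and each word $(s_1,\dots,s_z)$ with letters in $\Sigma\cup\{*\}$, place $2\lfloor n\lambda(s_1)\cdots\lambda(s_z)\rfloor$ sites in $x$. The $c$-th half-bond of such a site is put in the \emph{local pool} $(c,x+s_c)$ if $s_c\in\Sigma$, and in the \emph{global pool} $(c,*)$ if $s_c=*$. The half-bonds of each pool are then paired uniformly at random. Empty pools are ignored.

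The graph is $z$-regular. For large $n$ a fraction $\alpha$ of its bonds are long-range, and the others have range less than $w$ in each coordinate. For $\alpha=1$ it is a union of $z$ random perfect matchings, which is a standard random regular graph. Every pool has size at least of order $n$, so a ball of fixed radius contains a cycle with probability $O(1/n)$, uniformly in $L$. In this section, limits and the symbol $o(1)$ refer to $L\to\infty$ followed by $n\to\infty$, at fixed $w$.

\subsection{Stability criterion}

For $J\le H<H_2$ define
\begin{equation}
\kappa(H)=\max_{p_-<v\le1}\frac{2[V(p_-)-V(v)]}{(v-p_-)^2}.
\label{kappa}
\end{equation}
The ratio is negative for $v\le p_0$ and nonnegative at $p_+$, so the maximum may be taken over $[p_s,1]$. Thus $\kappa$ is continuous, and $\kappa(J)=0$ by Lemma~\ref{roots}. Also $\kappa\le z-2$, because $F'\le z-1$.

The function $\kappa$ is strictly increasing. To see this, let $v$ attain $\kappa=\kappa(H)$. The function $\Psi(t)=V_H(t)-V_H(p_-)+\kappa(t-p_-)^2/2$ is nonnegative on $[p_-,1]$ and vanishes at $v$. For $H<H'<H_2$ we have $p_-<p'<v$, where $p'=p_-(H')$. Comparing derivatives on $[p',v]$ gives
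\[
V_{H'}(v)-V_{H'}(p')+\kappa(v-p')^2/2<\Psi(v)-\Psi(p')\le0,
\]
so $\kappa(H')>\kappa$.

Let $\kappa_c=\lim_{H\uparrow H_2}\kappa(H)$ and $\alpha_c=\kappa_c/(1+\kappa_c)$, so that $0<\alpha_c<1$. Define $H_\alpha$ by
\begin{equation}
\kappa(H_\alpha)=\frac{\alpha}{1-\alpha}\quad(\alpha<\alpha_c),\qquad H_\alpha=H_2\quad(\alpha\ge\alpha_c).
\label{Halpha}
\end{equation}
As $\alpha$ goes from $0$ to $\alpha_c$, the field $H_\alpha$ increases continuously from $J$ to $H_2$.

\begin{theorem}
\label{T2}
Let $J\le H<H_2$. If $H<H_\alpha$, then $X_N(H)\to X(p_-)$ for every $w$. If $H>H_\alpha$, then $X_N(H)\to X(p_+)$ for every sufficiently large $w$.
\end{theorem}

In other words, for large $w$ the lower branch survives as long as
\begin{equation}
V(v)+\frac{\alpha}{2(1-\alpha)}(v-p_-)^2>V(p_-)\qquad\text{for all }v>p_- .
\label{crit}
\end{equation}
For $\alpha=0$ this is an equal-area rule, and for $\alpha\ge\alpha_c$ it selects the spinodal. Stability conditions with a quadratic correction also appear in the theory of rate-independent evolutions \cite{MinSav}. Here the correction and its coefficient are derived from the spin dynamics.

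\subsection{Exploration of the avalanche}

We reveal the graph as the spins flip, in the manner of Janson and Luczak \cite{JL}. Give each half-bond an independent label, uniform on $[0,1]$. Initially the sites with $\theta_i=0$ are up. At each step take the first unpaired half-bond, in a fixed order, that belongs to an up site. Pair it with the other unpaired half-bond of its pool that has the smallest label, which we call the receiver. A site turns up when $\theta_i$ of its half-bonds have been receivers.

The avalanche ends when no up site has an unpaired half-bond. The up set is then $C$. We finish the pairing by the same rule, now starting from any unpaired half-bond. Each receiver is uniform among the available half-bonds, so the graph has the required law and is independent of the fields.

The \emph{level} of a pool is the label of its latest receiver, and is initially $0$. All half-bonds with labels up to the level are paired. During the avalanche, a site is therefore up exactly when at least $\theta_i$ of its labels do not exceed the levels of their pools.

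Consider a pool of size $\ell$ with successive levels $\tau_1<\tau_2<\cdots$. Let $R(t)=\ell-2\,\#\{j:\tau_j\le t\}$. Given the fields and the past, the unpaired labels are independent and uniform above the current level. Hence
\begin{equation}
-\ln(1-\tau_j)=\sum_{i=1}^j\frac{E_i}{\ell-2i+1},
\end{equation}
where each $E_i$ is a standard exponential variable conditionally on everything revealed before it. The $E_i$ of all the pools are thus independent of each other and of the fields. For $2j/\ell$ bounded away from $1$, the sum has mean $-\frac12\ln(1-2j/\ell)+O(1/\ell)$ and variance $O(1/\ell)$. By monotonicity, $R(t)/\ell\to(1-t)^2$ uniformly in $t$, in probability.

A \emph{profile} $(\psi,P)$ assigns a value $\psi_y\in[0,1]$ to the local pools at $y$ and a value $P\in[0,1]$ to the global pools. Put
\begin{equation}
(K\psi)_x=\frac1{w^2}\sum_{s\in\Sigma}\psi_{x+s},\qquad g_P(q)=F\big(\alpha P+(1-\alpha)q\big),\qquad (T\psi)_y=\frac1{w^2}\sum_{s\in\Sigma}g_P\big((K\psi)_{y-s}\big).
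\end{equation}
Let $\gamma=(T\psi)_y$ for a local pool at $y$. For a global pool we use only constant profiles $\psi\equiv q$, and let $\gamma=g_P(q)$.

Let $Y(t)$ count the half-bonds of the pool whose label exceeds $t$ and whose site has fewer than $\theta_i$ of its other labels at or below the profile. This is a sum of $\ell$ independent terms, each monotone in $t$, and the mean of $Y(t)/\ell$ tends to $(1-t)(1-\gamma)$. We call the pool \emph{good} for the profile if, for all $t$,
\begin{equation}
|R(t)/\ell-(1-t)^2|\le\epsilon,\qquad |Y(t)/\ell-(1-t)(1-\gamma)|\le\epsilon .
\label{good}
\end{equation}
For a fixed profile and fixed $\epsilon>0$, this has probability $1-o(1)$.

\begin{lemma}
\label{rules}
Consider a good pool. The hypotheses below concern the pools that share a site with it, including itself.

(A) Suppose its profile value $t$ satisfies $(1-t)(t-\gamma)>2\epsilon$. While the levels are at most the profile, no step of the avalanche takes its level above $t$.

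(B) If the levels are at least the profile when the avalanche ends, then its level $\tau$ at that time is at least $\gamma-\sqrt{2\epsilon}$.
\end{lemma}

\proofof{Proof}
(A) Just before such a step the pool would have $R(t)$ unpaired half-bonds. Those counted in $Y(t)$ have not been receivers and belong to down sites, so they are unpaired. Thus $R(t)\ge Y(t)$, which contradicts Eq.~(\ref{good}).

(B) At the end, each unpaired half-bond has a label above $\tau$ and belongs to a down site. Thus $R(\tau)\le Y(\tau)$, and Eq.~(\ref{good}) gives $(1-\tau)(\gamma-\tau)\le2\epsilon$. The claim follows because $\gamma\le1$.
\done

For a global pool the hypotheses may fail in a fraction $o(1)$ of the local pools. This affects only $o(\ell)$ of the half-bonds counted in $Y$, and so replaces $\epsilon$ by $\epsilon+o(1)$.

\subsection{Calculation of droplet profiles}

Let $W_P(q)=\int_0^q[t-g_P(t)]\,dt$.

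\begin{lemma}
\label{drop}
Let $0<a<1$. If every global minimizer of $W_P$ on $[0,1]$ exceeds $a$, there is $\delta>0$ with the following property. For every $w$ there is $\psi:{\mathbb Z}^2\to[0,1]$, equal to $0$ outside a finite set, with $\psi_0>a$ and $T\psi\ge\psi+\delta$.

If every global minimizer is below $a$, there is likewise $\psi$, equal to $1$ outside a finite set, with $\psi_0<a$ and $T\psi\le\psi-\delta$.
\end{lemma}

\proofof{Proof}
Put $\widetilde W(q)=W_P(q)+\delta q$. Choose $0<\delta\le g_P(0)$ so small that $\min_{[0,1]}\widetilde W<\omega$, where $\omega=\min_{[0,a]}\widetilde W\le0$. Among the functions with values in $[0,1]$ that vanish outside a square of side $b$, let $\psi$ minimize
\begin{equation}
{\cal E}(\psi)=\sum_y\Big(\frac{\psi_y^2}{2}+\delta\psi_y\Big)-\sum_x\int_0^{(K\psi)_x}g_P(t)\,dt .
\end{equation}
Where $\psi_y>0$, the derivative $\psi_y+\delta-(T\psi)_y$ is nonpositive. Where $\psi_y=0$, we have $(T\psi)_y\ge g_P(0)\ge\delta$. So $T\psi\ge\psi+\delta$ everywhere.

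By Jensen's inequality, ${\cal E}(\psi)\ge\sum_x\widetilde W((K\psi)_x)$. If $\psi\le a$ everywhere, this is at least $\omega(b+w)^2$. But a suitable constant on the square has ${\cal E}=b^2\min\widetilde W+O(wb)$, which is smaller for large $b$. Hence $\psi>a$ at some point, which we translate to the origin.

The second statement follows from the same argument applied to $1-g_P(1-q)$ and $1-\psi$.
\done

To connect this with Eq.~(\ref{crit}), take $\alpha<1$ and $P=p_-$. On $[0,p_-)$ the function $W_P$ decreases, since $g_P(q)\ge F(q)>q$. For $q\ge p_-$, the substitution $v=\alpha p_-+(1-\alpha)q$ gives
\begin{equation}
(1-\alpha)[W_P(q)-W_P(p_-)]=V(v)-V(p_-)+\frac{\alpha}{2(1-\alpha)}(v-p_-)^2 .
\label{WV}
\end{equation}
The right-hand side has derivative $q-F(v)$ with respect to $v$, which is positive for $q\ge1$. Its minimum over $v\in[p_-,1]$ is therefore attained with $q<1$.

Consequently, if $H<H_\alpha$, the only global minimizer of $W_{p_-}$ is $p_-$. If $H>H_\alpha$, every global minimizer makes Eq.~(\ref{WV}) negative and so has $v>p_0$.

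\subsection{Proof of Theorem~\ref{T2} for $H<H_\alpha$}

Here $\alpha>0$. Suppose first that $\alpha<1$, and take $P\in(p_-,p_0)$ close to $p_-$. By continuity, $W_P$ has no global minimizer in $[p_0,1]$. It has none in $[P,p_0)$ either, because there $g_P(q)\le F(q)<q$. Lemma~\ref{drop} gives $\psi$, equal to $1$ outside a finite set, with $\psi_0<P$ and $T\psi\le\psi-\delta$.

Choose $\epsilon$ so that $2\epsilon<(1-\psi_y)\delta$ whenever $\psi_y<1$, and $2\epsilon<(1-P)[P-F(P)]$. Call a cell $x$ protected if the local pools at all $y$ with $\psi_{y-x}<1$ are good for the profile $(\psi_{\cdot-x},P)$. All but a fraction $o(1)$ of the cells are protected.

As long as the global levels are at most $P$, Lemma~\ref{rules}(A) shows that no local pool can be the first to exceed the profile centred at a protected cell. The levels at protected cells therefore stay below $P$. Now apply the same lemma to the global pools, with the constant profile $(P,P)$. It shows that no global level can be the first to exceed $P$. For $\alpha=1$ only this last step is needed.

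Thus $|C|/N\le\rho(P)+o(1)$. Letting $P\downarrow p_-$ and using Lemma~\ref{sand} gives $X_N\to X(p_-)$.

\subsection{Proof of Theorem~\ref{T2} for $H>H_\alpha$}

Here $\alpha<1$, and all levels are taken at the end of the avalanche.

\emph{Uniform growth.} Say that $(q,P)$ is reached if, with probability $1-o(1)$, the global levels are at least $P$ and all but a fraction $o(1)$ of the local levels are at least $q$. By Lemma~\ref{rules}(B), if $(q,P)$ is reached then so is $(v,v)$ for every $v<F(\alpha P+(1-\alpha)q)$. Iterating from $(0,0)$, we reach $(P,P)$ for every $P<p_-$.

By Eq.~(\ref{WV}) and continuity, we can fix $P<p_-$ and $a$ such that all global minimizers of $W_P$ exceed $a$, and
\[
\alpha P+(1-\alpha)a>p_0 .
\]
It suffices to show that $(a,P)$ is reached. Further iteration then reaches $(v,v)$ for every $v<p_+$. This gives $|C|/N\ge\rho(v)-o(1)$, and Lemma~\ref{sand} applies.

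Take $\delta$ from the first part of Lemma~\ref{drop}. Fix $w\ge4/\delta$, the corresponding $\psi$, and $\epsilon$ with $\sqrt{2\epsilon}\le\delta/4$. Let $Z$ be the finite support of $\psi$.

\emph{Nucleation.} Fix $0<\eta<\min(\pi_0,\delta/4)$ and mark each site independently with probability $\eta$. Draw independent variables $\tilde\theta_i$ with
\[
\Pr(\tilde\theta\le k)=\frac{\pi_k-\eta}{1-\eta}\ge\pi_k-\eta .
\]
Setting $\theta_i=0$ on marked sites and $\theta_i=\tilde\theta_i$ elsewhere gives the correct law. Since $\theta_i\le\tilde\theta_i$, Lemma~\ref{rules}(B) remains valid when $Y$ and $\gamma$ are defined with $\tilde\theta$. This lowers $\gamma$ by at most $\eta$.

Call a cell $x$ \emph{open} if the local pools within distance $1$ of $x+Z$ are good for $(\psi_{\cdot-x},P)$ in this modified sense. Call $x$ \emph{covered} if the levels are at least this profile.

At fixed $n$, with probability tending to $1$ as $L\to\infty$, there is a cell $x_0$ such that every site with a half-bond in a local pool of $x_0+Z$ is marked. We choose $x_0$ using only the marks. These pools end completely paired. If $x_0$ is open, Eq.~(\ref{good}) shows that their levels are at least $1-\sqrt\epsilon\ge1-\delta\ge\max\psi$. The global levels are at least $P$ with probability $1-o(1)$, and then $x_0$ is covered.

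\emph{Spreading.} Let $x$ be open and covered, and let ${\bf e}$ be a lattice unit vector. The function $T\psi$ is an average of numbers in $[0,1]$ over a square of side $w$, so it changes by at most $1/w$ under a unit shift. By Lemma~\ref{rules}(B), the levels at each $y\in x+{\bf e}+Z$ are at least
\begin{equation}
(T\psi)_{y-x}-\eta-\sqrt{2\epsilon}\ \ge\ (T\psi)_{y-x-{\bf e}}-\tfrac34\delta\ \ge\ \psi_{y-x-{\bf e}} .
\end{equation}
So $x+{\bf e}$ is covered. Hence every cell joined to $x_0$ by a path of open cells is covered.

\emph{Percolation.} Condition on the marks. Each of the two conditions in Eq.~(\ref{good}) defines a field of events with a dependence range independent of $n$ and $L$, and with failure probability tending to $0$ as $n\to\infty$. If $k$ given cells are closed, at least $k/2$ of them fail the same condition, and a fixed fraction of those are far enough apart to be independent. So this event has probability at most $\beta_n^k$, where $\beta_n\to0$ uniformly in $L$.

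Cut the torus open into a square. If a cell $x$ is not joined to $x_0$ by an open path, planar duality gives a set of closed cells, connected through sides or corners, that meets every path from $x_0$ to $x$. If this set has $k$ cells, it contains a cell within distance $k$ of $x$ or of $x_0$ in each coordinate. The number of such sets is at most $2(2k+1)^2c^k$, for an absolute constant $c$. The probability that $x$ is not joined to $x_0$ is thus at most
\[
\sum_{k\ge1}2(2k+1)^2(c\beta_n)^k=o(1).
\]
All but a fraction $o(1)$ of the cells are therefore covered. Since $\psi_0>a$, the pair $(a,P)$ is reached. This proves Theorem~\ref{T2}.

\subsection{Proof of Theorem~\ref{T1}(b)}

Choose $\alpha$ with $H_\alpha=H_*$, and enumerate the rational fields in $(J,H_2)$ other than $H_*$. For each $k$, take $w$ large enough for Theorem~\ref{T2} at the first $k$ of them. Then take $n$ large, and then $L$ large.

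By Markov's inequality, some realization of the graph has two properties. First, at most a fraction $1/k$ of its balls of radius $k$ contain a cycle. Second, with probability at least $1-1/k$ over the fields, $X_N$ is within $1/k$ of its limit at those $k$ values of $H$.

These realizations form a Bethe sequence with the required limits at the rational fields. The monotonicity of $C$ in $H$, the continuity of $p_\pm$ and Lemma~\ref{sand} extend the limits to every $H\ne H_*$ in $[J,H_2]$. Part (a) covers the remaining fields.

\section{Explicit solution for the case $z=4$}
\label{four}

For $z=4$ the equation is cubic. In the window,
\[
F(p)-p=-\Lambda(p-p_-)(p-p_0)(p-p_+),\qquad \Lambda=\pi_0-3\pi_1+3\pi_2-\pi_3>0 .
\]
At $H=J$ we have $\pi_0=\Pr(h>3J)$, $\pi_1=\Pr(h>J)$, $\pi_2=1-\pi_1$ and $\pi_3=1-\pi_0$. The earliest possible jump therefore connects the roots
\begin{equation}
p_\pm=\frac12\pm\frac12\sqrt{\frac{1-3\pi_0-3\pi_1}{1+\pi_0-3\pi_1}} .
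\end{equation}
The window is open when $\pi_0+\pi_1<1/3$. For Gaussian fields this is the known condition $\sigma<\sigma_c\approx1.781J$ \cite{DSS,IOV}.

For $J\le H<H_2$, the ratio in Eq.~(\ref{kappa}) is quadratic in $v$. Its maximum lies at $v-p_-=\frac23(p_0+p_+-2p_-)$. Equation~(\ref{Halpha}) for the jump field becomes
\begin{equation}
\frac{\alpha}{1-\alpha}=\frac{\Lambda}{9}\,(p_++p_--2p_0)(2p_+-p_--p_0).
\end{equation}
At $H_2$ the two lower roots merge, and $\kappa_c=\frac29\Lambda(p_+-p_-)^2$. Thus, when the spinodal jump is small, a small fraction of long-range bonds is enough to restore the behaviour of the random graph.

\section{Energy dissipation}
\label{diss}

As in Ref.~\cite{IOV}, let $Q=\Delta U-\int H\,dM$ with $U=U_e+U_d$. Over the whole ascending branch $\langle\Delta U\rangle=0$. A spin that flips at field $H_i$ contributes $2H_i$ to the integral. The mean loss per spin, ${\cal D}_N=-\langle Q\rangle/N$, is therefore
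\begin{equation}
{\cal D}_N=2J+\int_J^\infty\Big(1-\frac{\langle M\rangle}{N}\Big)dH-\int_{-\infty}^J\Big(1+\frac{\langle M\rangle}{N}\Big)dH .
\end{equation}
Write $m_\pm=2\rho(p_\pm)-1$ and define
\begin{equation}
{\cal D}(H_*)=2J+\int_J^\infty(1-m_+)\,dH-\int_{-\infty}^J(1+m_-)\,dH+\int_J^{H_*}(m_+-m_-)\,dH .
\end{equation}

\begin{theorem}
\label{T3}
The limit points of ${\cal D}_N$, over all Bethe sequences, form exactly the interval $[{\cal D}(J),{\cal D}(H_2)]$. Random regular graphs attain its upper end.
\end{theorem}

\proofof{Proof}
Since $|H_i+h_i|\le zJ$, the integrands in ${\cal D}_N$ have an integrable bound independent of the graph. Theorem~\ref{T1}(a) fixes their limits outside $[J,H_2]$. Inside it, Lemma~\ref{sand} bounds the magnetization between $m_-$ and $m_+$. Fatou's lemma gives the two bounds. The sequences of Theorem~\ref{T1}(b) attain ${\cal D}(H_*)$, which is continuous in $H_*$, and $\alpha=1$ gives $H_*=H_2$.
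\done

Reference~\cite{IOV} compared jumps at $H_1$, at $(H_1+H_2)/2$ and at $H_2$. The first occurs on no Bethe sequence. The second is the field $J$ and gives the least possible dissipation. The third gives the greatest.

The range can be wide. Take Gaussian fields and $z\ge4$, and let $\sigma\to0$. For $H<(z-2)J$ we have $\pi_1\to0$ and $F(p)\le\pi_1+O(p^2)$, so $p_-\to0$ and $m_-\to-1$. Equation~(\ref{sym}) then gives $p_+\to1$ and $m_+\to1$ for $H>J$. For $H>(z-2)J$ we have $\pi_1\to1$, so eventually $F(p)\ge\pi_1p(2-p)>p$ on $(0,1/2]$, and $H>H_2$. Therefore
\begin{equation}
{\cal D}(J)\to2J,\qquad {\cal D}(H_2)\to2(z-2)J .
\end{equation}

Finally we calculate the energy $Q_T=\Delta{\cal H}$ dissipated in a jump at field $H$. A configuration with up set $A$ has
\[
{\cal H}=\text{const}+4J\Big[\Phi(A)-\sum_{i\in A}(\theta_i-\xi_i)\Big].
\]
At a root $p=p_\pm$, the proof of Lemma~\ref{sand} gives $e(A)/N\to z(\rho-p+p^2/2)$. Also $\langle B_z{\bf 1}[B_z\ge\theta]\rangle=z[\rho-p(1-p)]$. Together these give $\Phi(A)/N\to{\cal V}(p)$, and hence
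\begin{equation}
\frac{Q_T}{N}\to4Jz\,[V(p_+)-V(p_-)]-4J\big\langle(\theta-\xi)(\chi_+-\chi_-)\big\rangle,\qquad \chi_\pm=\Pr[B_z(p_\pm)\ge\theta\mid\theta].
\end{equation}
Only the values $1\le\theta\le z$ contribute to the last average, and for them $0<\theta-\xi<1$ almost surely. So $Q_T/N$ has a strictly negative limit at $H=J$, where the first term vanishes. By continuity, a jump slightly below $J$ would also lower ${\cal H}$. It is excluded by the integer energy $\Phi$, and not by the energy balance.

\section{Summary and conclusions}

The Bethe expressions for the magnetization and the two energy terms hold on every locally tree-like regular graph when $H<J$ or $H>H_2$. When the window of three roots is open, the jump can be placed at any field of $[J,H_2]$. On the lattices of Sec.~\ref{short} its position is given by the stability criterion (\ref{crit}), and the energy terms are known exactly on both sides of it. The dissipation fills an explicit interval, with random graphs at the upper end.

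Two limitations should be noted. The early jump relies on rare nuclei, which is why $L\to\infty$ is taken before $n\to\infty$, and we have not determined the smallest size at which it appears. For a general graph at fields inside $[J,H_2]$ we have sharp bounds on the magnetization, but we have not classified the intermediate states.

\end{document}
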